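\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\D}{\mathbb D}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fa}{\mathfrak a}\newcommand{\fn}{\mathfrak n}
\newcommand{\fB}{\mathfrak B}\newcommand{\fG}{\mathfrak G}\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\osp}{\mathfrak{osp}}\newcommand{\so}{\mathfrak{so}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\si}{\sigma}
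\newcommand{\sing}{\mathrm{sing}}\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[The Gaudin model for basic classical Lie superalgebras]{The Gaudin model for the basic classical Lie superalgebras and the completeness of the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a basic classical Lie superalgebra, possibly exceptional, and let $V$ be a tensor product of typical finite-dimensional irreducible $\fg$-modules. We construct Baxter operators for the Gaudin model on $V$. For all pairwise distinct points and all regular twists, $V$ is a cyclic module over the algebra they generate, and this algebra is a product of local complete intersections. The same holds for the non-resonant singular weight spaces of the periodic model. The eigenlines correspond bijectively to the solutions of a completed form of the Bethe ansatz equations. For $\osp_{1|2n}$ this covers all finite-dimensional irreducible modules. We show that this model is isomorphic to that of $\so_{2n+1}$, so that its spectrum is real and simple at real points.
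\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a Lie superalgebra with Cartan subalgebra $\fh$ and Casimir tensor $\Omega$. Given pairwise distinct $z_1,\dots,z_\ell\in\C$ and a twist $\chi\in\fh$, the Gaudin Hamiltonians \cite{G}
\begin{equation}\label{H}
H_i=\chi^{(i)}+\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}
\end{equation}
are commuting operators on any tensor product $V=V_1\otimes\dots\otimes V_\ell$ of $\fg$-modules. The Feigin--Frenkel center enlarges them to the Gaudin algebra \cite{FFR,FFTL}. The basic question is whether the Bethe ansatz accounts for all eigenvectors of this algebra.

In its literal form the ansatz is incomplete already for $\gl_3$ \cite{MV07}. For simple Lie algebras the correct statement is that the Gaudin algebra acts cyclically and that its eigenlines correspond to opers without monodromy \cite{MTV,FFRy,Ry}. Lu \cite{Lu20} calls a model \emph{perfectly integrable} if its algebra of Hamiltonians is Frobenius and acts cyclically, and conjectures that quantum spin chains have this property.

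For Lie superalgebras, perfect integrability has been proved for $\gl_{1|1}$ \cite{Lu22}. For $\gl_{m|n}$ it has been proved for twisted products of symmetric powers \cite{HM}, for polynomial modules by Cheong and Lam \cite{ChL}, and for unitarizable modules by Cao, Cheong and Lam \cite{CCL}. The last three results are obtained by transferring the problem to a general linear Lie algebra. In the orthosymplectic case, the Bethe ansatz equations are studied in \cite{LM}, higher Hamiltonians are constructed in \cite{MN,MNR}, and $\osp_{1|2}$ is treated in \cite{KM,Z}. We know of no published cyclicity theorem for a Lie superalgebra outside type A. The proofs for Lie algebras rest on Schubert calculus or on the Frenkel--Gaitsgory theorem, and neither is available there.

In this paper $\fg$ is a simple Lie algebra or one of
\[
\gl_{m|n},\qquad \osp_{M|2n},\qquad D(2,1;a),\qquad F(4),\qquad G(3),
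\]
and all of these are handled by one argument. The space of states $E$ is either a weight space $V_\mu$, with $\chi$ regular, or a singular weight space $V_\mu^\sing$, with $\chi=0$ and $\mu$ non-resonant (conditions (T) and (P) in Section~\ref{sec:def}). Starting from \eqref{H} alone, we construct commuting Baxter operators $Q_\al(u)$ on $E$, one for each simple root $\al$. Their coefficients generate the \emph{Bethe algebra} $\fB_E$.

\begin{thm}[Theorem \ref{cyc}]\label{main1}
Let $V_1,\dots,V_\ell$ be typical finite-dimensional irreducible $\fg$-modules. For all pairwise distinct $z_1,\dots,z_\ell$, the space $E$ is a cyclic $\fB_E$-module, and $\fB_E$ is a product of local complete intersections. In particular, $\fB_E$ is a Frobenius algebra.
\end{thm}

The eigenvalues of the Baxter operators are tuples of polynomials. In Section~\ref{sec:main} we define \emph{Bethe tuples} by an explicit condition at each root. When the roots are distinct and differ from the $z_i$, this condition is the usual Bethe ansatz equation.

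\begin{thm}[Theorem \ref{complete}]\label{main2}
Under the same hypotheses, every eigenspace of $\fB_E$ is a line, and these lines are in bijection with the Bethe tuples.
\end{thm}

The algebra $\fB_E$ always contains the Gaudin algebra. The two coincide for the twisted models of $\gl_{m|n}$ and $\osp_{M|2n}$, with a mild condition on $\chi$ when $M$ is even (Corollary~\ref{equal}). For $\osp_{1|2n}$ every finite-dimensional irreducible module is typical and every singular weight is non-resonant, and we obtain a full solution.

\begin{thm}[Theorem \ref{osp}]\label{main3}
Let $V$ be any tensor product of finite-dimensional irreducible $\osp_{1|2n}$-modules. The Gaudin algebra is perfectly integrable on $V^\sing$, and the model is isomorphic to the $\so_{2n+1}$ model with the same highest weights. It is diagonalizable with a simple spectrum for all real $z_i$, and hence for generic $z_i$.
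\end{thm}

This holds although the modules are not unitarizable. For $n=1$, the coincidence of the Bethe eigenvalues of the two models was observed in \cite{KM}.

The proof deforms the model by adding many sites that carry Verma modules of variable highest weight. We show that the spectrum of the deformed model is smooth, because its Zariski tangent spaces are isotropic for a residue pairing. The space of states is then a line bundle on the spectrum. This last step is the commutative algebra of Diamond's multiplicity one argument \cite{Di}. Isotropy is a local statement, which we prove with the reproduction procedure of \cite{MV04,HMVY,LM} (see also \cite{Fr}).

Three things are not proved here. We do not treat atypical modules, so Theorem~\ref{main1} does not contain the results of \cite{ChL}. We prove diagonalizability only for $\osp_{1|2n}$ and for generic weights (Theorem~\ref{generic}). Outside the cases listed above, we do not show that the Gaudin algebra is all of $\fB_E$.

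Section~\ref{sec:pre} contains the local theory of reproductions. Section~\ref{sec:model} constructs the Baxter operators and proves that the Bethe ansatz is complete for a generic deformation. Section~\ref{sec:main} proves Theorems~\ref{main1} and~\ref{main2}. Section~\ref{sec:FF} treats the Feigin--Frenkel center and $\osp_{1|2n}$.

\medskip
\noindent{\bf Notations.} The ground field is $\C$. A prime on a function, or $\partial$, denotes its derivative. A \emph{site} is a point $z_i$ together with its module.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic classical Lie superalgebras}

We identify $\fh$ with $\fh^*$ by a nondegenerate even invariant form. Let $\Delta$ be the set of roots and $W$ the Weyl group. For a non-isotropic root $\al$, put $\al^\vee=2\al/(\al,\al)$. For a simple system $\Pi$, let $\Gamma_\Pi=\Z_{\ge0}\Pi$, let $\rho=\rho_\Pi$ be the Weyl vector, and put $c(\la)=(\la,\la+2\rho)$. We write $M(\la)$ and $L(\la)$ for the Verma and irreducible modules. The following facts are standard \cite{K,CW,S96,S11}.

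\begin{enumerate}[(R1)]
\item Simple systems correspond to the chambers in $\fa=\operatorname{Hom}(\Z\Delta,\R)$, and $2(\rho,\al)=(\al,\al)$ for $\al\in\Pi$. Let $r_\al\Pi$ be obtained by crossing the wall $\al\in\Pi$. If $\al$ is non-isotropic, then $r_\al\Pi=s_\al\Pi$ and $\rho$ becomes $\rho-\al$. If $\al$ is isotropic, then $\al$ is replaced by $-\al$, each $\be\in\Pi$ with $(\al,\be)\neq0$ is replaced by $\be+\al$, and $\rho$ becomes $\rho+\al$.
\item Call $\Pi'$ \emph{odd-related} to $\Pi$ if it is obtained by isotropic crossings. Every simple system is $W$-conjugate to such a $\Pi'$. Every simple root of $\fg_{\bar0}$, or its half, lies in such a $\Pi'$.
\item Under an isotropic crossing, the highest weight $\theta$ of an irreducible module stays the same if $(\theta,\al)=0$ and becomes $\theta-\al$ otherwise. Suppose $\theta\in\Z\Delta$, and the highest weight of $L(\theta)$ for each odd-related $\Pi'$ pairs nonnegatively with $\al^\vee$ for all non-isotropic $\al\in\Pi'$. Then $L(\theta)$ is finite-dimensional.
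\item If $\be$ is an isotropic root and $\al$ is a root with $(\al,\be)\ne0$, then exactly one of $\al\pm\be$ is a root.
\end{enumerate}

A weight $\la$ is \emph{typical} if $(\la+\rho,\be)\ne0$ for all isotropic roots $\be$. We call it \emph{typical dominant} if moreover $\dim L(\la)<\infty$. In that case $\la+\rho$ is strictly dominant for $\fg_{\bar 0}$. Typical dominant weights are Zariski dense in $\fh$. If $\dim L(\la)<\infty$, we write $\la^{\Pi'}$ for the highest weight of $L(\la)$ with respect to $\Pi'$.

\subsection{Reproductions}

For an $\fh$-valued meromorphic function $\La(t)$, put
\[
\cS_\Pi(\La)=\tfrac12(\La,\La)-(\rho_\Pi,\La').
\]
Let $\al\in\Pi$. By (R1), the equality $\cS_{r_\al\Pi}(\La+\varphi\al)=\cS_\Pi(\La)$ is equivalent to
\begin{equation}\label{ric}
\begin{aligned}
(\al,\La)\varphi&=(\al,\La)'&&\text{if $\al$ is isotropic},\\
\psi'+\psi^2&=p\psi&&\text{otherwise, where } p=(\al^\vee,\La),\ \psi=\varphi+p.
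\end{aligned}
\end{equation}
A \emph{reproduction} replaces $(\Pi,\La)$ by $(r_\al\Pi,\La+\varphi\al)$, where $\varphi$ is a meromorphic solution of \eqref{ric}. We require $(\al,\La)\not\equiv0$ in the first case and $\psi\not\equiv0$ in the second. In the second case $\psi=F'/F$ for a primitive $F$ of
\[
f_\al=\exp\textstyle\int(\al^\vee,\La),
\]
and the new function is $s_\al(\La-\al F'/F)$. A reproduction preserves $\cS$, and it can be undone by a reproduction in $-\al$.

Suppose that $\La-\theta/t$ is holomorphic at $0$. Put $\tau=\theta+\rho$ and assume $(\tau,\al)\ne0$. If $\al$ is isotropic, the reproduction leaves $\tau$ unchanged. If $\al$ is non-isotropic, the same is true when $F$ is $t^{(\al^\vee,\tau)}$ times a unit, and such an $F$ exists unless $f_\al$ has a nonzero residue. We call these reproductions \emph{neutral}.

Let $\D$ be a closed disc centered at $0$. Consider the functions
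\begin{equation}\label{form}
\La=\frac\la t+\xi-\sum_{\al\in\Pi}\al\,\frac{q_\al'}{q_\al},
\end{equation}
where $\xi$ is holomorphic on $\D$ and the $q_\al$ are monic polynomials with roots inside $\D$. We call $\La$ \emph{$\la$-simple} if the roots of $\prod q_\al$ are simple and nonzero and $\cS_\Pi(\La)$ is regular at them. At a root $w$ of $q_\al$, regularity is the \emph{Bethe ansatz equation}
\begin{equation}\label{BAE}
\Big(\al,\ \La+\frac{\al}{t-w}\Big)\Big|_{t=w}=0 .
\end{equation}
We call $\La$ \emph{$\la$-admissible} if it is a uniform limit on $\partial\D$ of $\la$-simple functions. A germ is $\la$-admissible if it is so on small discs.

The data $\xi$ and $q_\al$ are given by contour integrals over $\partial\D$, so they converge in such a limit. Hence a $\la$-admissible function has the form \eqref{form}. Its germ at $0$ is $\la$-admissible, and its other germs are $0$-admissible. (When $\la=0$, a root at the center is removed by a small translation.)

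\begin{lem}\label{hered}
Let $\la$ be zero or typical dominant, and let $\La$ be $\la$-admissible. For every non-isotropic $\al\in\Pi$, the function $f_\al$ has no residues. Every reproduction of $\La$ in a root $\al\in\Pi$ is $\la^{r_\al\Pi}$-admissible, on any slightly smaller disc with no poles on its boundary.
\end{lem}

\begin{proof}
First let $\La$ be $\la$-simple. We show that an arbitrarily small perturbation makes the reproduction simple. Since $\cS$ is preserved, only the poles need to be checked.

Let $\al$ be non-isotropic. The poles of $f_\al$ are double poles at the roots of $q_\al$, and their residues vanish by \eqref{BAE}. The zeros of $f_\al$ lie among $0$ and the other poles of $\La$. For a generic constant of integration, the zeros of $F$ are simple and avoid all these points. Then $\La-\al F'/F$ is $\la$-simple, and we apply $s_\al$.

Let $\al$ be isotropic. By \eqref{BAE}, $(\al,\La)$ vanishes at the roots of $q_\al$. Choose an $\fh$-valued polynomial $\eta$ such that $(\al,\eta)=q_\al$ and, for every $\be\in\Pi$, $(\be,\eta)$ vanishes at the roots of $q_\be$. Then $\La+\ep\eta$ is $\la$-simple. For generic $\ep$, the zeros of $(\al,\La)/q_\al+\ep$ are simple and avoid $0$ and the roots of $\prod q_\be$. By (R1) and (R3), the reproduction of $\La+\ep\eta$ is simple.

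In general, let $\La$ be the limit of $\la$-simple functions $\La^s$. After normalization, the primitives $F^s$ converge on $\partial\D$ to any prescribed primitive $F$. The functions $q_\al^sF^s$ are holomorphic, so $F$ is meromorphic. The reproduction of $\La$ is the limit of those of the $\La^s$, and we perturb the latter as above.
\end{proof}

\subsection{Standard germs}

For typical dominant $\la$, a germ attached to $\Pi$ is \emph{$\la$-standard} if $\La-\la^\Pi/t$ is holomorphic. A germ is \emph{$0$-standard} if
\[
\La=\xi-\sum_{\al\in I}\frac{k_\al\al}{t},\qquad t^{k_\al}\mid(\al,\xi)\quad(\al\in I),
\]
where $\xi$ is holomorphic, $k_\al\in\Z_{\ge0}$, and $I\subseteq\Pi$ consists of mutually orthogonal isotropic roots. Standard germs are admissible: deform $t^{k_\al}$ to a polynomial with simple roots, and deform $(\al,\xi)$ with it. By Lemma~\ref{hered}, any germ that can be reproduced to a standard one is admissible. The converse is the main local step.

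\begin{prop}\label{standard}
Let $\La$ be a $\la$-admissible germ with residue $\theta$. Assume that $\la=0$, or that $\la$ is typical dominant and $\theta+\rho\in W(\la+\rho)$. Then finitely many neutral reproductions turn $\La$ into a $\la$-standard germ.
\end{prop}

\begin{proof}
Put $\tau=\theta+\rho$. By Lemma~\ref{hered}, we can cross any wall $\al$ with $(\tau,\al)\neq0$, keeping $\tau$ fixed and the germ admissible. If $\la$ is typical dominant and $\tau=w(\la+\rho)$, then no root is orthogonal to $\tau$. We move to $w\Pi$, where the residue is $w\la=\la^{w\Pi}$.

Now let $\la=0$. It suffices to reach a system $\Pi'$ for which $\rho_{\Pi'}-\tau$ is supported on mutually orthogonal isotropic simple roots. The divisibility condition then follows from \eqref{BAE} in the limit.

We may assume that the form is real on $\Z\Delta$. Indeed, for $D(2,1;a)$ with $a\notin\R$, replacing $a$ by a real irrational number changes neither the coroot pairings nor the orthogonality relations used below.

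\emph{Step 1: the reachable chambers.} Let $\Delta_\tau$ be the set of roots orthogonal to $\tau$. Let $K\subseteq\fa$ be the open cone on which the positive roots of $\Delta_\tau$ are positive. We can reach every chamber $\Pi'$ in $K$, and there $\rho_{\Pi'}-\tau\in\Gamma_{\Pi'}$ by \eqref{form}. Therefore
\begin{equation}\label{ineq}
\tau(x)\le r(x):=\tfrac14\sum_{\al\in\Delta}(-1)^{|\al|}\,|\al(x)|\qquad(x\in\overline K),
\end{equation}
where the exponent $|\al|$ is the parity of $\al$.

Some chamber in $K$ has among its simple roots a base $\Pi_\tau$ of $\Delta_\tau$. If $\al\in\Pi_\tau$ were non-isotropic, $f_\al$ would have a simple pole there, contrary to Lemma~\ref{hered}. So $\Pi_\tau$ consists of isotropic roots.

We claim that there are a mutually orthogonal subset $I\subseteq\Pi_\tau$ and an element $h\in\R I$ such that $(h,\al)>0$ for all $\al\in\Pi_\tau\setminus I$. By the classification of Dynkin diagrams, each component of $\Pi_\tau$ is of type $\gl_{k|k}$, $\gl_{k+1|k}$, $\osp_{2k|2k}$, $\osp_{2k+2|2k}$ or $D(2,1;a)$. In the first four cases the coordinates $\varepsilon_i$ and $\de_i$ alternate. We take $I=\{\pm(\varepsilon_i-\de_i)\}\cap\Pi_\tau$ and $h=\pm\sum c_i(\varepsilon_i-\de_i)$ with $c_1>\dots>c_k>0$. In the last case the three products of distinct simple roots sum to zero. Two of them have the same sign, and $I$ consists of their common root. This proves the claim. It follows that the roots of $\Delta_\tau$ orthogonal to $I$ lie in $\R I$.

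\emph{Step 2: cancellation.} Let $\fa_I\subseteq\fa$ be the common kernel of $I$. By (R4), the roots not orthogonal to $I$ cancel in pairs in $r|_{\fa_I}$, as in \cite{DS}. So $\tau$ and $r$, restricted to $\fa_I$, are invariant under translation by multiples of $(h,\cdot)$. A large multiple moves any point of $\fa_I$ into $\overline K$. Hence \eqref{ineq} holds on all of $\fa_I$.

Let $\Delta'$ be the set of non-isotropic roots $\al$ orthogonal to $I$ with $\al/2\notin\Delta$. This is an ordinary reduced root system. The isotropic roots contribute negatively to $r$, so
\[
\tau(x)\le r(x)\le\tfrac14\sum_{\al\in\Delta'}|\al(x)|\qquad(x\in\fa_I).
\]

\emph{Step 3: equality.} For $\al\in\Delta'$, the number $(\al^\vee,\tau)$ is an integer because $\tau\in\rho+\Z\Delta$, and it is nonzero by Step~1. Call $\al$ positive if this integer is positive. Let $\rho'$ be the half sum of the positive roots of $\Delta'$, and let $\fa_I^+\subseteq\fa_I$ be the cone on which they are nonnegative. Then $\tau\le r\le\rho'$ on $\fa_I^+$.

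On the other hand, $(\al^\vee,\tau-\rho')\ge0$ for all positive $\al\in\Delta'$. So the linear function $\tau-\rho'$ is nonnegative at the interior point $\sum_{\al>0}(\al^\vee,\cdot)$ of $\fa_I^+$. It therefore vanishes on $\fa_I$, and $\tau=r$ on $\fa_I^+$.

Take a generic $x\in\fa_I^+\cap\overline K$ and a chamber $\Pi'$ in $K$ whose closure contains $x$. Then $(\rho_{\Pi'}-\tau)(x)=0$. So $\rho_{\Pi'}-\tau$ is supported on simple roots that vanish at $x$. These lie in the totally isotropic space $\R I$.
\end{proof}

\section{The Gaudin model of $\fg$}\label{sec:model}

\subsection{The Bethe algebra}\label{sec:def}

Fix $\Pi$. Let $V=\bigotimes V_i$, where $V_i$ is any highest weight module with highest weight $\la_i$. Fix a weight $\mu$ and write
\[
\sum_i\la_i-\mu=\sum_{\al\in\Pi}k_\al\al,\qquad k=\sum_\al k_\al .
\]
We call $\sum k_\al\al$ the \emph{depth}. Letting $\ga$ run over the elements with $0<\ga\le\sum k_\al\al$, we consider two cases.
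\begin{enumerate}
\item[(T)] $(\chi,\ga)\ne0$ for all $\ga$. Put $E=V_\mu$.
\item[(P)] $\chi=0$, and $c(\mu+\ga)\ne c(\mu)$ for all $\ga$. Put $E=V_\mu^\sing$.
\end{enumerate}
Suppose $\chi$ is \emph{regular}, that is, orthogonal to no root. Choose $b\in\C$ with $\operatorname{Re}b(\chi,\al)\ne0$ for all roots $\al$, and let these signs define $\Pi$. Then (T) holds for all $\mu$.

In case (P), $E$ is the generalized $c(\mu)$-eigenspace of the Casimir operator $C$ on $V_\mu$, and $V_\mu=E\oplus(\fn_-V)_\mu$. This is because $C$ acts by $c(\mu)$ on $(V/\fn_-V)_\mu$ and has no such eigenvalue on higher weight spaces. So in both cases $E$ is exact in $V$, and it forms a vector bundle when the weights of Verma factors vary.

Add a site $z_0=u$ carrying $M(\eta)$, with $\eta$ small and $u$ large. Let $E_\eta$ be the space of states of the same depth. The map $M(0)\to\C$ induces $\pi\colon E_0\to E$. Consider the operator $H_0$ in case (T) and $uH_0$ in case (P). Both are holomorphic at $u=\infty$.

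At $(\eta,u)=(0,\infty)$, the map $\pi$ identifies the generalized kernel of this operator with $E$. In case (T) this holds because the operator is $\chi^{(0)}$. In case (P) we have $E_0\cong V_\mu$ through $\fn_-$-coinvariants, and the operator is $\frac12(c(\mu)-C)$.

The eigenvalues near zero thus define an $H_0$-stable subbundle of $E_\eta$, which $\pi$ identifies with $E$ at $\eta=0$. On this subbundle $H_0$ vanishes at $\eta=0$, since $\pi H_0=0$. We define $\La(u)\in\fh\otimes\operatorname{End}E$ by
\begin{equation}\label{def}
(\eta,\La(u))=\lim_{\ep\to0}\ \ep^{-1}H_0\big|_{\text{subbundle at }\ep\eta}.
\end{equation}
The \emph{Bethe algebra} $\fB_E$ is generated by the Taylor coefficients of $\La(u)$ at $\infty$. These coefficients commute with homomorphisms of the $V_i$ and are unchanged by the insertion of trivial modules. By perturbation theory, they are regular functions of the $z_i$, $\chi$ and the weights of Verma factors wherever (T) or (P) holds.

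\subsection{Bethe vectors and Baxter operators}

For a tuple $Q=(Q_\al)_{\al\in\Pi}$ of monic polynomials of degrees $k_\al$, put
\begin{equation}\label{LQ}
\La_Q(u)=\chi+\sum_i\frac{\la_i}{u-z_i}-\sum_{\al\in\Pi}\al\,\frac{Q_\al'(u)}{Q_\al(u)}.
\end{equation}
List the roots as $w_1,\dots,w_k$, where $w_j$ is a root of $Q_{\al_j}$. We call $Q$ a \emph{simple solution} if the $w_j$ are distinct, avoid the sites, and satisfy \eqref{BAE} for $\La_Q$. It is \emph{nondegenerate} if the Jacobian of these equations in $w$ is invertible. Put
\[
\cS(u)=\frac{(\chi,\chi)}2+\sum_i\frac{C^{(i)}}{2(u-z_i)^2}+\sum_i\frac{H_i}{u-z_i}.
\]

We first describe a universal model, following \cite{SV}. Let $\cF$ have as a basis the $\ell$-tuples of words in letters $x_1,\dots,x_k$ in which each letter occurs exactly once in total. Let $f_j\in\fg$ be a root vector of weight $-\al_j$. Substitute $x_j=\vartheta_jf_j$, where the $\vartheta_j$ are free supercommuting variables of the same parities as the $f_j$. Apply the $i$th word to the highest weight vector of $V_i$ and remove the factor $\vartheta_1\cdots\vartheta_k$. This defines a surjection $\operatorname{pr}\colon\cF\to V_\mu$.

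Write $\Omega=\Omega^0+\Omega^-+\Omega^+$ with $\Omega^-\in\fn_-\otimes\fn_+$. The operator $\Omega^-$ kills tensors whose second factor is a highest weight vector, and
\[
[\Omega^-,\,x_j\otimes1+1\otimes x_j]=x_j\otimes\al_j .
\]
These two rules determine $\Omega^-$ by induction on the length of the second word, and likewise $\Omega^+$. They define operators $H_i$ on $\cF$ that are intertwined by $\operatorname{pr}$. These operators depend only on the products among $\chi$, the $\la_i$ and the $\al_j$, and they do so polynomially. We may thus treat these products as independent parameters.

For generic parameters, $\cF$ is a weight space of a product of Verma modules over a Kac--Moody algebra, with its Gaudin Hamiltonians \cite{SV}. Define $\omega(w)\in\cF$ as the sum of all basis tuples, where a word $x_{j_1}\cdots x_{j_p}$ at the site $z_i$ contributes the factor
\[
\frac1{(w_{j_1}-w_{j_2})\cdots(w_{j_{p-1}}-w_{j_p})(w_{j_p}-z_i)}.
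\]
The Bethe ansatz theorem states that if $w$ solves the Bethe ansatz equations, then $\omega(w)$ is an eigenvector of $H_i$ with eigenvalue
\[
(\la_i,\chi)+\sum_{i'\ne i}\frac{(\la_i,\la_{i'})}{z_i-z_{i'}}-\sum_j\frac{(\la_i,\al_j)}{z_i-w_j}.
\]
See \cite{RV} for $\chi=0$. The twisted case follows by sending an extra site to infinity; see also \cite{FMTV}. The equations can be solved for the parameters $(\chi,\al_j)$, so their total solution set is irreducible. Hence the theorem holds for all parameters.

The \emph{Bethe vector} $\omega(Q)=\operatorname{pr}\omega(w)$ depends, up to sign, only on $Q$. By partial fractions, $\cS(u)$ acts on it by $\cS_\Pi(\La_Q)$. If $\chi=0$, expansion at $\infty$ shows that $C$ acts on it by $c(\mu)$. So it lies in $E$ in both cases. If $Q$ is nondegenerate, it deforms with $\eta$ in \eqref{def}, and we get
\begin{equation}\label{eig}
\La(u)\,\omega(Q)=\La_Q(u)\,\omega(Q).
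\end{equation}

\begin{prop}\label{baxter}
Assume \emph{(T)}. The algebra $\fB_E$ is commutative. There are monic polynomials $Q_\al(u)\in\fB_E[u]$ of degrees $k_\al$ such that $\La(u)$ is given by \eqref{LQ}, and
\begin{equation}\label{sug}
\cS_\Pi(\La(u))=\cS(u).
\end{equation}
The generalized eigenspace of a nondegenerate simple solution $Q$ is spanned by $\omega(Q)$.
\end{prop}

\begin{proof}
Carry out the construction \eqref{def} in $\cF$. Differentiating in $-(\eta,\al_j)$ gives an operator $R_j(u)$. It acts on the Bethe vector of a nondegenerate solution by $(u-w_j)^{-1}$.

Take real $z_i$ and real parameters with $(\chi,\al_j)>0$, $(\la_i,\al_j)<0$ and $(\al_j,\al_{j'})>0$. The Bethe ansatz equations are the critical point equations of
\[
-\sum_j(\chi,\al_j)w_j-\sum_{i,j}(\la_i,\al_j)\log|w_j-z_i|+\sum_{j<j'}(\al_j,\al_{j'})\log|w_j-w_{j'}|.
\]
This function is strictly concave on each real chamber. It has a nondegenerate maximum in each chamber on which all $w_j>\min z_i$ (cf.\ \cite{Va}), and there are $\dim\cF$ such chambers. The corresponding vectors $\omega(w)$ are nonzero and have distinct eigenvalues, so they form a basis.

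These parameters are Zariski dense. Hence, wherever (T) holds, $R_j(u)=(u-\mathbf w_j)^{-1}$ for commuting operators $\mathbf w_j$. The identity \eqref{sug}, in which $\rho$ enters through $2(\rho,\al_j)=(\al_j,\al_j)$, also extends by density. Now apply $\operatorname{pr}$.

The joint spectrum of the $\mathbf w_j$, with multiplicities, is a limit of solutions for generic parameters. So a nondegenerate solution $w$ has multiplicity one in $\cF$, with eigenvector $\omega(w)$. All orderings of the roots of $Q$ give the same line in $E$.
\end{proof}

We call the $Q_\al(u)$ the \emph{Baxter operators}, and we refer to either $Q$ or $\La_Q$ as an eigenvalue. We call $\chi$ \emph{very general} if $(\chi,\ga)\ne0$ for all nonzero $\ga\in\Z\Delta$.

\begin{lem}\label{QQ}
Let $\chi$ be very general and the $V_i$ finite-dimensional irreducible. Let $\La_Q$ be an eigenvalue for $\Pi$, and let $\al\in\Pi$. Then some reproduction of $\La_Q$ in $\al$ is an eigenvalue for $r_\al\Pi$.
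\end{lem}

\begin{proof}
Let $(\eta,\al)=0$. The Verma modules $M(\ep\eta)$ for $\Pi$ and for $r_\al\Pi$ have a common parabolic Verma quotient, which may be used in \eqref{def}. So $(\eta,\La(u))$ is the same operator for both systems, and so is $\cS(u)$.

Hence there is an eigenvalue $\La_Q+\varphi\al$ for $r_\al\Pi$ with the same value of $\cS$, and $\varphi$ satisfies \eqref{ric}. Both eigenvalues tend to $\chi$ at $\infty$. Therefore $(\al,\La_Q)\not\equiv0$ and $\psi\not\equiv0$.
\end{proof}

\subsection{Auxiliary sites}\label{sec:aux}

Add $N\gg0$ \emph{auxiliary sites} $\zeta_a$ carrying Verma modules $M(\si_a)$, where $\si\in\fh^N$. Let $E(\si)$ be the space of states of the same depth. We allow $\ell=0$.

The functions $\sum_a\si_a/(u-\zeta_a)$ realize arbitrary jets of total length at most $N$ at the other points of $\C$. So the Bethe ansatz equations are $k$ independent affine conditions on $\si$. The pairs $(Q,\si)$ with $Q$ a simple solution therefore form a smooth irreducible variety of dimension $\dim\fh^N$. Let $Z$ be its closure.

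\begin{lem}\label{glue}
Let $Q$ be a tuple with no roots at the auxiliary sites. At each root $x$, let $\La_x$ be a germ with the same polar part as $\La_Q$. Suppose that $\La_x$ is $\la_i$-admissible if $x=z_i$, and $0$-admissible otherwise. Then $(Q,\si)\in Z$ for some $\si$. If the $\La_x$ are the germs of $\La_Q$ for a given $\si$, then $(Q,\si)\in Z$ for that $\si$.
\end{lem}

\begin{proof}
Approximate each $\La_x$ by simple functions $\La_x^s$, and collect their poles into a tuple $Q^s\to Q$. Near $x$, the difference $\La_{Q^s}-\La_x^s$ is holomorphic. Choose $\si^s$ so that all these differences are divisible by $\prod Q^s_\al$. Then $Q^s$ is a simple solution.

The condition on $\si^s$ is a surjective linear system. It converges as $s\to\infty$, and the limit system is still surjective. So the $\si^s$ may be chosen to converge to any prescribed solution of the limit system.
\end{proof}

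From now on in this section, $V_i=L(\la_i)$ with $\la_i$ typical dominant.

\begin{lem}\label{simple}
Let $\chi$ be very general. Suppose that, for all $\si$ and $i$, the residue $\theta$ at $z_i$ of each eigenvalue on $E(\si)$ satisfies $\theta+\rho\in W(\la_i+\rho)$. Then the set of pairs $(Q,\si)$ with $Q$ an eigenvalue on $E(\si)$ is $Z$. In particular $Z$ is finite over $\fh^N$.
\end{lem}

\begin{proof}
The Baxter operators generate a finite torsion-free $\C[\fh^N]$-algebra. So the set in question is finite over $\fh^N$, and each of its components $Y_0$ dominates $\fh^N$. It is nonempty since $N$ is large. It suffices to show that a generic point of $Y_0$ is a simple solution.

\emph{Step 1: the jets are generic.} By \eqref{sug}, the residue $\theta$ at $\zeta_a$ satisfies $c(\theta)=c(\si_a)$. So a generic point of $Y_0$ has no roots at $\zeta_a$. Let $x_1,\dots,x_p$ be its distinct roots other than the $z_i$. Near $x_j$, write $\La_Q=-\ga_j/(u-x_j)+\xi_j$. Then \eqref{sug} gives
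\begin{equation}\label{lin}
c(-\ga_j)=0,\qquad(\ga_j,\xi_j(x_j))=0.
\end{equation}
For fixed $x_1,\dots,x_p$, the second equations are $p$ independent affine conditions on $\si$. Their solutions form an affine bundle of dimension $\dim\fh^N$ over the space of the $x_j$. So $Y_0$ is dense in the image of this bundle.

Thus at each root $x$ of a generic point we have $\La_Q=\theta/t+\xi$ with $t=u-x$, where the jet of $\xi$ is generic. It is subject only to \eqref{lin}, and to no condition if $x$ is some $z_i$. Below we use jets of an order bounded independently of $N$.

\emph{Step 2: two constraints.} Apply isotropic reproductions to this germ. For an odd-related $\Pi'$ we obtain a germ with residue $\theta'$, and we claim:
\begin{enumerate}[(a)]
\item if $x$ is not one of the $z_i$, then $-\theta'\in\Gamma_{\Pi'}$;
\item $f_\al$ has zero residue for every non-isotropic $\al\in\Pi'$.
\end{enumerate}
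Both are algebraic conditions on a dense open part of $Y_0$. Consider the $\si$ for which each $\si_a$ is typical dominant and $M(\si_a)$ agrees with $L(\si_a)$ in the given depth. They are Zariski dense, and over them (a) and (b) follow from Lemma~\ref{QQ}. This proves the claim.

Consider a reproduction in an isotropic root $\al$, where either $(\al,\theta')\ne0$ or $\theta'\notin\C\al$. The function $(\al,\La)$ then has order $-1$ or $0$ respectively. So the residue changes by the rule in (R3). The reproduction is reversible and preserves $\cS$, so the new jet is again generic in the sense of Step~1.

Now let $\al\in\Pi'$ be non-isotropic with $d=(\al^\vee,\theta')<0$. The residue of $f_\al$ is proportional to the coefficient of $t^{-d-1}$ in $\exp\int_0^t(\al^\vee,\xi)$. For a generic jet this is nonzero, unless $d=-2$ and \eqref{lin} forces $(\al,\xi(0))=0$. Hence (b) gives
\begin{equation}\label{dom}
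(\al^\vee,\theta')\ge0,\quad\text{unless $x$ is not one of the $z_i$ and $\theta'\in\C\al$.}
\end{equation}

\emph{Step 3: the points $z_i$.} Here $\theta$ is typical, so $\theta'+\rho_{\Pi'}=\theta+\rho$ for all odd-related $\Pi'$. By \eqref{dom} and (R2), $\theta+\rho$ is strictly dominant for $\fg_{\bar0}$. It is conjugate to $\la_i+\rho$, so $\theta=\la_i$. Thus $z_i$ is not a root.

\emph{Step 4: the other points.} Suppose that we never reach a system $\Pi'$ with $\theta'$ proportional to a simple root. By \eqref{dom} and (R3), $L(\theta)$ is finite-dimensional, and the $\theta'$ are its highest weights. By (a) and (R2), all its weights are $\le0$ for every simple system. Taking $\Pi$ and $-\Pi$ gives $\theta=0$, a contradiction.

So at some first stage $\theta'=-b\al$ with $\al\in\Pi'$ and $b\geq1$. If $\al$ is non-isotropic, then $c(\theta')=0$ gives $b=1$. If $\al$ is isotropic, then $(\al,\xi)$ has a simple zero. One more reproduction gives the residue $(1-b)\al$, and (a) forces $b=1$. Retracing our steps with (R1), we find $-\theta\in\Pi$. So $x$ is a simple root of $\prod Q_\al$, and \eqref{lin} is the Bethe ansatz equation.
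\end{proof}

The hypothesis of Lemma~\ref{simple} is empty for $\ell=0$. We use that case to verify it in general, by an induction modeled on \cite{KK}.

\begin{prop}\label{link}
Let $\chi$ be very general, let $\ell=0$ and let $(Q,\si)\in Z$. If $\si_1$ is typical, the residue $\theta$ of $\La_Q$ at $\zeta_1$ satisfies $\theta+\rho\in W(\si_1+\rho)$. Consequently, if $\la$ is typical dominant, the residue of every $\la$-admissible germ satisfies $\theta+\rho\in W(\la+\rho)$.
\end{prop}

\begin{proof}
We use induction on $k$, and we may assume that $\zeta_1$ is a root of $Q$. Then $(Q,\si)$ lies on an irreducible component $D$ of the divisor $\prod Q_\al(\zeta_1)=0$ in $Z$. At a generic point of $D$, the residue at $\zeta_1$ is $\si_1-\ga$ for a fixed $\ga\ne0$. Since $Z$ is finite over $\fh^N$, \eqref{sug} shows that $D$ maps onto the hyperplane
\begin{equation}\label{hyp}
2(\si_1+\rho,\ga)=(\ga,\ga).
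\end{equation}

We claim that $\ga$ is proportional to a root. Suppose not. At a very general point of $D$, we have $(\si_1+\rho,\al)\ne0$ for all isotropic $\al$ and $(\si_1+\rho,\al^\vee)\notin\Z$ for all other $\al$. The same holds for $\si_1-\ga$. Approximate this point by simple solutions. On a small disc around $\zeta_1$, apply neutral reproductions along a gallery from $\Pi$ to $-\Pi$, both to the approximations and to their limit.

For non-isotropic $\al$, the required $F$ is the unique primitive of $f_\al$ with the same nontrivial monodromy around $\zeta_1$ as $f_\al$. So every step is continuous on the boundary circle. By Lemma~\ref{hered}, the germs of the approximations away from $\zeta_1$ remain $0$-admissible. Their residues therefore lie in $-\Gamma_{\Pi'}$, where $\Pi'$ is the current system. Neutral reproductions shift both residues at $\zeta_1$ by the same amount. Comparing sums of residues gives $\ga\in\Gamma_{\Pi'}$ at every step. For $\Pi'=-\Pi$ this is absurd, and the claim follows.

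Let $\ga\in\C\be$ with $\be\in\Delta$. If $\be$ were isotropic, \eqref{hyp} would make $\si_1$ atypical on all of $D$. So $\be$ is non-isotropic, and \eqref{hyp} says that $\si_1-\ga+\rho=s_\be(\si_1+\rho)$ on $D$.

Write $\ga=\sum\ga_\al\al$. On $D$, divide each $Q_\al$ by $(u-\zeta_1)^{\ga_\al}$ and replace $\si_1$ by $\si_1-\ga$. This does not change $\La_Q$. A generic point of $D$ now has no roots at any site, and its germs at the remaining roots are $0$-admissible. By Lemma~\ref{glue}, with $\zeta_1$ regarded as an ordinary site, it lies in the variety $Z$ of smaller depth. By continuity this holds on all of $D$, and the induction hypothesis applies.

For the last assertion, Lemma~\ref{glue} realizes the polar part of the germ at the site $\zeta_1$ of a point of $Z$ with $\si_1=\la$.
\end{proof}

\begin{thm}\label{generic}
Let $N$ be large. In case \emph{(T)} let $\chi$ be very general. In case \emph{(P)} let one auxiliary site be sufficiently far away. Then, for a Zariski dense set of $\si$, the Bethe vectors of nondegenerate simple solutions form a basis of $E(\si)$ with distinct eigenvalues.
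\end{thm}

\begin{proof}
Assume (T). The space $E(\si)$ is a quotient of the corresponding space with Verma modules at all sites. So Proposition~\ref{link} and the case $\ell=0$ of Lemma~\ref{simple} supply the hypothesis of that lemma. The map $Z\to\fh^N$ is generically \'etale. Hence, for generic $\si$, all eigenvalues are nondegenerate simple solutions. Now apply the last assertion of Proposition~\ref{baxter}.

For (P), start from such a basis for a very general twist $\chi_0$. Replace the twist by a new auxiliary site at $R$ with weight $-R\chi_0$. As $R\to\infty$, the Bethe ansatz equations converge to the twisted ones, so the nondegenerate solutions persist. The components of their Bethe vectors along the highest weight vector at $R$ converge to the original basis. So these vectors are independent for large $R$, and they remain so for nearby $\si$.

A Verma module is free of rank one over $U(\fn_-)$. So whenever (P) holds, the new space of states has the same dimension as the original weight space, and the vectors form a basis.
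\end{proof}

By \eqref{eig} and density, the first two assertions of Proposition~\ref{baxter} now hold in case (P) for products of Verma modules with many sites. Passing to quotients, they hold for all products of highest weight modules. So the Baxter operators exist in both cases, and by \eqref{sug} the algebra $\fB_E$ contains the $H_i$.

\section{Main results}\label{sec:main}

Let $V_i=L(\la_i)$ with $\la_i$ typical dominant, and assume (T) or (P). Choose auxiliary sites as in Theorem~\ref{generic}, away from the roots of the eigenvalues on $E$.

In case (T), let $T$ be the space of pairs $(\chi,\si)$ satisfying (T). In case (P), let $T$ be the space of $\si$ satisfying (P). Let $o\in T$ be the point with the given twist and $\si=0$.

The spaces $E(\si)$ form a vector bundle $\mathcal E$ on $T$. Let $Y$ be the spectrum of the $\cO_T$-algebra generated by the Baxter operators on $\mathcal E$. This algebra is finite and torsion free. By Theorem~\ref{generic}, $Y$ is therefore reduced, it is the closure of the irreducible variety of simple solutions, and $\mathcal E$ has generic rank one on $Y$.

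\subsection{Smoothness of the spectrum}

Consider a holomorphic family of $\fh$-valued functions $\La$ on a circle, with $\oint\La$ constant. For tangent vectors $\de_1,\de_2$ to the base, put
\[
\varpi(\de_1,\de_2)=\oint(\partial^{-1}\de_1\La,\ \de_2\La).
\]

\begin{lem}\label{sympl}
The form $\varpi$ is preserved by holomorphic families of reproductions. In the non-isotropic case we assume here that $F$ is single-valued on the circle.
\end{lem}

\begin{proof}
Let $\al$ be isotropic and $p=(\al,\La)$. Then $\de\La$ changes by $\al\,\partial(\de p/p)$. So $\varpi$ changes by
\[
\oint\Big(\frac{\de_1p\,\de_2p}{p}+(\partial^{-1}\de_1p)\,\partial\frac{\de_2p}{p}\Big)=0.
\]
Let $\al$ be non-isotropic. Since $s_\al$ is an isometry, we may replace the reproduction by $\La-\al F'/F$. Put $g_i=\de_iF/F$ and $b=(\al,\al)/2$. Then $(\al,\de_i\La)=b\,\partial(g_i+g_i'F/F')$, and $\varpi$ changes by
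\[
\oint\big(-g_1(\al,\de_2\La)-(\al,\partial^{-1}\de_1\La)g_2'+2b\,g_1g_2'\big)=b\oint(g_1g_2)'=0.\qedhere
\]
\end{proof}

\begin{thm}\label{smooth}
The scheme $Y$ is smooth at every point $y=(Q,o)$ such that $Q$ has no roots at the auxiliary sites.
\end{thm}

\begin{proof}
Let $x$ be a root of $Q$, and let $\varpi_x$ be the form on $T_yY$ defined by a small circle around $x$. We first show that $\varpi_x=0$.

Put $\la=\la_i$ if $x=z_i$, and $\la=0$ otherwise. On a small disc around $x$, all points of $Y$ near $y$ give $\la$-admissible functions. By Propositions~\ref{link} and~\ref{standard}, a sequence of reproductions turns the germ at $y$ into a standard one. Shrink the circle so that all functions involved are holomorphic and nonzero on it where needed.

By Lemma~\ref{hered}, these reproductions extend to holomorphic families on the circle over a neighborhood of $y$ in $Y$. The resulting functions are admissible, so they have the form \eqref{form}. The coefficients of $\xi$ and of the $q_\al$ are contour integrals, and hence are holomorphic on $Y$. By Lemma~\ref{sympl}, we may compute $\varpi_x$ in this new family.

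If $x=z_i$, then all $q_\al$ equal $1$, so $\de\La$ is holomorphic and $\varpi_x=0$. Otherwise $q_\al=1$ for $\al$ outside a set $I$ of mutually orthogonal isotropic roots. For $\al\in I$, passing to the limit in \eqref{BAE} gives $(\al,\xi)=q_\al g_\al$ with $g_\al$ holomorphic, at every point near $y$. Since $Y$ is reduced, this identity and \eqref{form} hold over $\cO_{Y,y}$ and may be differentiated. As $I$ spans an isotropic space, we obtain
\[
\varpi_x(\de_1,\de_2)=\sum_{\al\in I}\oint\frac{\de_1(q_\al g_\al)\,\de_2q_\al-\de_2(q_\al g_\al)\,\de_1q_\al}{q_\al}.
\]
The terms containing $g_\al\,\de_1q_\al\,\de_2q_\al$ cancel, and the remaining terms are holomorphic. So $\varpi_x=0$.

We now sum over $x$. For $\de\in T_yY$, write $\de\La_Q=A-B'$, where
\[
A=\de\chi+\sum_a\frac{\de\si_a}{u-\zeta_a},\qquad B=\sum_\al\al\,\frac{\de Q_\al}{Q_\al}.
\]
Then
\[
0=\frac1{2\pi i}\sum_x\varpi_x(\de_1,\de_2)=\sum_x\Res_x\big((A_1,B_2)-(B_1,A_2)+(B_1,B_2')\big).
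\]
The last term has no other poles and decays at $\infty$, so it contributes zero. Put $B_\infty=\Res_\infty B$. The residue theorem gives
\[
(\de_1\chi,B_{2,\infty})-(\de_2\chi,B_{1,\infty})+\sum_a\big((\de_1\si_a,B_2(\zeta_a))-(\de_2\si_a,B_1(\zeta_a))\big)=0.
\]
Consider the map $\de\mapsto(\de\chi,\de\si;\,B_\infty,(B(\zeta_a))_a)$, where $\de\chi$ and $B_\infty$ are omitted in case (P). Its image is isotropic in the symplectic space $T_oT\oplus T_o^*T$. It is injective because $\deg\de Q_\al<N$. Hence $\dim T_yY\le\dim T=\dim_yY$.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{cyc}
Let $\mathfrak m$ be the maximal ideal of $o$. There is an isomorphism
\begin{equation}\label{iso}
E\cong\bigoplus_y\cO_{Y,y}/\mathfrak m\,\cO_{Y,y}
\end{equation}
compatible with the Baxter operators, where $y$ runs over the points of Theorem~\ref{smooth}. In particular, $E$ is a cyclic $\fB_E$-module and $\fB_E$ is a product of local complete intersections.
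\end{thm}

\begin{proof}
The completion of $\mathcal E$ at $y$ is a direct summand of a free $\widehat\cO_{T,o}$-module. So it has maximal depth over the regular local ring $\widehat\cO_{Y,y}$. It is free by the Auslander--Buchsbaum formula, and its rank is one. Hence the generalized eigenspace of $E(0)$ at $y$ is $\cO_{Y,y}/\mathfrak m\cO_{Y,y}$. This is the quotient of a regular local ring by a system of parameters.

The maps $M(0)\to\C$ induce a surjection $E(0)\to E$. Its kernel is filtered by spaces of states in which some auxiliary site carries a highest weight module of highest weight $<0$. By \eqref{LQ}, every eigenvalue on the kernel has a root at an auxiliary site. By our choice of the $\zeta_a$, no eigenvalue on $E$ has such a root. This proves \eqref{iso}.
\end{proof}

A zero-dimensional complete intersection is Gorenstein, so $\fB_E$ is a Frobenius algebra. Since $E$ is its regular representation, $\fB_E$ is a maximal commutative subalgebra of $\operatorname{End}E$, of dimension $\dim E$. Different $\mu$ are separated by the coefficient of $u^{-1}$ in $\La(u)$. Hence, for regular $\chi$, the whole of $V$ is cyclic.

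A tuple $Q$ of monic polynomials of degrees $k_\al$ is a \emph{Bethe tuple} if the following holds at every root $x$. Finitely many reproductions turn the germ of $\La_Q$ at $x$ into a $\la_i$-standard germ if $x=z_i$, and into a $0$-standard germ otherwise. By Section~\ref{sec:pre}, a tuple whose roots are distinct and avoid the $z_i$ is a Bethe tuple exactly when it satisfies \eqref{BAE}.

\begin{thm}\label{complete}
The eigenspaces of $\fB_E$ are one-dimensional, and its eigenvalues are exactly the Bethe tuples.
\end{thm}

\begin{proof}
The first assertion holds because $E$ is the regular representation of a Frobenius algebra. An eigenvalue is a limit of simple solutions, so its germs are admissible. It is then a Bethe tuple by Propositions~\ref{link} and~\ref{standard}.

Conversely, the germs of a Bethe tuple $Q$ are admissible. Choose the auxiliary sites to avoid its roots as well. Lemma~\ref{glue} gives $(Q,o)\in Y$, and $Q$ is an eigenvalue by \eqref{iso}.
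\end{proof}

\section{The Feigin--Frenkel center and the case of $\osp_{1|2n}$}\label{sec:FF}

\subsection{The Gaudin algebra}

The Feigin--Frenkel center is a commutative, translation-invariant subalgebra of $U(t^{-1}\fg[t^{-1}])$ containing the quadratic Sugawara vector. For an element $S$ of it, let $S(u)$ be the image of $S$ under
\[
xt^{-r}\mapsto\sum_i\frac{x^{(i)}}{(z_i-u)^r}-\de_{r,1}(\chi,x).
\]
The $S(u)$ commute with each other and with the $H_i$, and also with $\fg$ if $\chi=0$ \cite{FFR,FFTL,MR,MNR}. Their coefficients generate the \emph{Gaudin algebra} $\fG_E$. On a product of highest weight vectors, $S(u)$ acts by $S^\natural\big(\chi+\sum\la_i/(u-z_i)\big)$. Here $S^\natural$ is a differential polynomial, the Harish-Chandra image of $S$.

\begin{prop}\label{miura}
On $E$ we have $S(u)=S^\natural(\La(u))$. In particular $\fG_E\subseteq\fB_E$.
\end{prop}

\begin{proof}
By Theorem~\ref{generic}, it suffices to prove that
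\[
S(u)\omega(Q)=S^\natural(\La_Q)\omega(Q)
\]
for all simple solutions and all $\chi$, in products of many Verma modules. We use induction on $k$. The case $k=0$ is the definition of $S^\natural$.

The operator $S(u)$ of the model used in \eqref{def} commutes with $H_0$ and is compatible with $\pi$. So $S(u)$ commutes with $\La$, whose spectrum is generically simple. Therefore
\[
S(u)\omega(Q)=(S^\natural(\La_Q)+G)\,\omega(Q)
\]
for a rational function $G$ on the irreducible variety of all data and simple solutions.

Add a site $x$ carrying $M(\kappa)$. Multiply the equation for $w_1$ by $w_1-x$, and allow $w_1=x$. The solutions still form an affine bundle over the configurations of sites and roots. The vector $\tilde\omega=(w_1-x)\omega(Q)$ is regular on this bundle, and $G$ is regular wherever $\tilde\omega\ne0$.

On the divisor $w_1=x$ we have $(\kappa,\al_1)=0$, so $f_1v_\kappa$ is singular. There $\tilde\omega$ is the Bethe vector of $w_2,\dots,w_k$ for the submodule generated by $f_1v_\kappa$. It is nonzero for generic positions, as one sees from its components with at most one root vector at each site. By induction, $G$ vanishes on this divisor wherever $\tilde\omega\neq0$.

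Finally, take $\kappa=0$ and a generic simple solution of the original model. Projecting $M(0)\to\C$ shows that $G$ equals its original value for generic $x$. Letting $x\to w_1$ gives $G=0$.
\end{proof}

\begin{cor}\label{equal}
Assume \emph{(T)} with $\chi$ regular. Let $\fg=\gl_{m|n}$ or $\osp_{M|2n}$. If $M$ is even, assume also that $(\chi,\varepsilon_i)\ne0$ for all $i$. Then $\fG_E=\fB_E$.
\end{cor}

\begin{proof}
Let $P_S$ be the part of $S^\natural$ without derivatives, and write $\La(u)=\chi+\sum_{j\ge1}\La_ju^{-j}$. The coefficient of $u^{-j}$ in $S(u)$ is $dP_S(\chi)(\La_j)$ plus a polynomial in $\La_1,\dots,\La_{j-1}$. So it suffices that the $dP_S(\chi)$ span $\fh^*$.

Put $x_i=(\,\cdot\,,\varepsilon_i)$ and $y_j=(\,\cdot\,,\de_j)$. By \cite{MR} and \cite[Theorem 2.1]{MNR}, the $P_S$ include the power sums $\sum x_i^d-\sum y_j^d$, for all $d$ in the case of $\gl_{m|n}$ and for all even $d$ in the case of $\osp_{M|2n}$. Their differentials at $\chi$ span $\fh^*$ by the Vandermonde determinant.
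\end{proof}

\subsection{The Lie superalgebra $\osp_{1|2n}$}

Normalize the form so that $(\de_i,\de_j)=\de_{ij}$. The simple roots $\de_1-\de_2,\dots,\de_{n-1}-\de_n,\de_n$ and the vector $\rho$ then agree with those of $\so_{2n+1}$. The finite-dimensional irreducible modules are labeled by partitions of length at most $n$. They are all typical, and their tensor products are completely reducible \cite{K}. So every singular weight $\mu$ is dominant and satisfies (P).

\begin{thm}\label{osp}
Let $\la_1,\dots,\la_\ell$ be partitions of length at most $n$. Let $E$ and $\check E$ be the spaces of states of $\osp_{1|2n}$ and $\so_{2n+1}$ with these highest weights and the same $z_i$, $\chi$ and $\mu$. Assume \emph{(T)} with $\chi$ regular, or \emph{(P)} with $\mu$ dominant.
\begin{enumerate}[\normalfont(i)]
\item There is an isomorphism $E\to\check E$ that intertwines the Baxter operators and the $H_i$.
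\item We have $\fG_E=\fB_E$. In the periodic case, the Gaudin algebra is Frobenius and cyclic on all of $V^\sing$.
\item If $\chi$ and the $z_i$ are real, then $\fG_E$ is diagonalizable with a real and simple spectrum. It is diagonalizable with a simple spectrum for generic parameters.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The two models have the same Bethe ansatz equations. With the same auxiliary sites, they therefore have the same scheme $Y$. Apply \eqref{iso} and \eqref{sug}.

(ii) Case (T) is Corollary~\ref{equal}. Assume (P), and put $\La^i=(\de_i,\La(u))$. By \cite[Theorem 2.1]{MNR}, the Harish-Chandra images of the Segal--Sugawara vectors include the coefficients of
\[
\mathcal D=(\partial-\La^1)\cdots(\partial-\La^n)(\partial+\La^n)\cdots(\partial+\La^1).
\]
By Proposition~\ref{miura}, the Laurent coefficients of $\mathcal D$ at $\infty$ lie in $\fG_E$.

Write the $j$th factor as $\partial-\sum_{d\ge0}a_{j,d}u^{-d-1}$, and put $r_j=a_{j,0}+2n-j$. Since $\mu$ is dominant, the scalars $r_j$ strictly decrease. They are the roots of the indicial polynomial of $\mathcal D$ at $\infty$, so $\mathcal D$ determines $\mu$. For $d\ge1$, the coefficient of $u^{s-2n-d}$ in $\mathcal Du^s$ is
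\[
-\sum_ja_{j,d}\prod_{i<j}(s-d-r_i)\prod_{i>j}(s-r_i)
\]
plus terms involving only the $a_{j,d'}$ with $d'<d$. Evaluating successively at $s=r_{2n},r_{2n-1},\dots,r_1$ gives a triangular system for the $a_{j,d}$ with nonzero diagonal. So all $a_{j,d}$ lie in $\fG_E$. The assertion about $V^\sing$ follows from Theorem~\ref{cyc}, since $\mathcal D$ separates the singular weights.

(iii) By (i) and (ii), it suffices to treat the Bethe algebra of $\so_{2n+1}$. For real $\eta$ and $u$, the operator $H_0$ in \eqref{def} is self-adjoint for the tensor product of the Hermitian Shapovalov forms. At $\eta=0$, this form is the pullback under $\pi$ of the positive definite form on $\check E$. So the components of $\La(u)$ are self-adjoint. The Bethe algebra is therefore diagonalizable with a real spectrum, and the spectrum is simple by cyclicity. Having a simple spectrum is a Zariski open condition, which gives the last assertion.
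\end{proof}

\begin{thebibliography}{HMVY}

\bibitem[CCL]{CCL} B. Cao, W. K. Cheong, N. Lam, The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra, arXiv:2609.14176.

\bibitem[ChL]{ChL} W. K. Cheong, N. Lam, The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz, arXiv:2501.00401.

\bibitem[CW]{CW} S.-J. Cheng, W. Wang, \emph{Dualities and representations of Lie superalgebras}, Amer. Math. Soc., 2012.

\bibitem[Di]{Di} F. Diamond, The Taylor--Wiles construction and multiplicity one, Invent. Math. 128 (1997).

\bibitem[DS]{DS} M. Duflo, V. Serganova, On associated variety for Lie superalgebras, arXiv:math/0509198.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. 166 (1994).

\bibitem[FFRy]{FFRy} B. Feigin, E. Frenkel, L. Rybnikov, Opers with irregular singularity and spectra of the shift of argument subalgebra, Duke Math. J. 155 (2010).

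\bibitem[FFTL]{FFTL} B. Feigin, E. Frenkel, V. Toledano Laredo, Gaudin models with irregular singularities, Adv. Math. 223 (2010).

\bibitem[FMTV]{FMTV} G. Felder, Y. Markov, V. Tarasov, A. Varchenko, Differential equations compatible with KZ equations, Math. Phys. Anal. Geom. 3 (2000).

\bibitem[Fr]{Fr} E. Frenkel, Opers on the projective line, flag manifolds and Bethe ansatz, Mosc. Math. J. 4 (2004).

\bibitem[G]{G} M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, J. Physique 37 (1976).

\bibitem[HM]{HM} C. Huang, E. Mukhin, The duality of $\gl_{m|n}$ and $\gl_k$ Gaudin models, J. Algebra 548 (2020).

\bibitem[HMVY]{HMVY} C. Huang, E. Mukhin, B. Vicedo, C. Young, The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators, Selecta Math. 25 (2019).

\bibitem[K]{K} V. Kac, Representations of classical Lie superalgebras, Lecture Notes in Math. 676, Springer, 1978.

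\bibitem[KK]{KK} V. Kac, D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979).

\bibitem[KM]{KM} P. Kulish, N. Manojlovi\'c, Creation operators and Bethe vectors of the $\osp(1|2)$ Gaudin model, J. Math. Phys. 42 (2001).

\bibitem[Lu20]{Lu20} K. Lu, Perfect integrability and Gaudin models, SIGMA 16 (2020).

\bibitem[Lu22]{Lu22} K. Lu, Completeness of Bethe ansatz for Gaudin models associated with $\gl(1|1)$, arXiv:2202.08162.

\bibitem[LM]{LM} K. Lu, E. Mukhin, Bethe ansatz equations for orthosymplectic Lie superalgebras and self-dual superspaces, arXiv:2103.16729.

\bibitem[MN]{MN} A. Molev, M. Nurcombe, Segal--Sugawara vectors for orthosymplectic Lie superalgebras, arXiv:2507.22738.

\bibitem[MNR]{MNR} A. Molev, M. Nurcombe, E. Ragoucy, Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements, arXiv:2607.06926.

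\bibitem[MR]{MR} A. Molev, E. Ragoucy, The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\gl}_{m|n}$, Mosc. Math. J. 14 (2014).

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Schubert calculus and representations of the general linear group, J. Amer. Math. Soc. 22 (2009).

\bibitem[MV04]{MV04} E. Mukhin, A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004).

\bibitem[MV07]{MV07} E. Mukhin, A. Varchenko, Multiple orthogonal polynomials and a counterexample to the Gaudin Bethe ansatz conjecture, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[RV]{RV} N. Reshetikhin, A. Varchenko, Quasiclassical asymptotics of solutions to the KZ equations, in \emph{Geometry, topology, and physics}, Int. Press, 1995.

\bibitem[Ry]{Ry} L. Rybnikov, A proof of the Gaudin Bethe ansatz conjecture, Int. Math. Res. Not. (2020).

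\bibitem[SV]{SV} V. Schechtman, A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, Invent. Math. 106 (1991).

\bibitem[S96]{S96} V. Serganova, On generalizations of root systems, Comm. Algebra 24 (1996).

\bibitem[S11]{S11} V. Serganova, Kac--Moody superalgebras and integrability, Progr. Math. 288, Birkh\"auser, 2011.

\bibitem[Va]{Va} A. Varchenko, Critical points of the product of powers of linear functions and families of bases of singular vectors, Compositio Math. 97 (1995).

\bibitem[Z]{Z} A. Zeitlin, Superopers on supercurves, Lett. Math. Phys. 105 (2015).

\end{thebibliography}

\end{document}
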